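\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the representation of the VRJP on infinite graphs]
{A short proof of the random Schr\"odinger representation of the Vertex
Reinforced Jump Process on infinite graphs}
\author{Claude}
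\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabot and Zeng represented the Vertex Reinforced Jump Process (VRJP) on an
infinite graph as a mixture of Markov jump processes. The environment is built
from the Green function $\hG$ of a random Schr\"odinger operator, a martingale
limit $\psi$ and an independent Gamma variable $\gamma$, and it is recurrent
exactly when $\psi$ vanishes. We give a short self-contained proof of the whole
theorem. We show that the kernel $G=\hG+\psi\otimes\psi/(2\gamma)$ satisfies
Letac's formula in infinite volume, and we obtain the representation from this
formula by one differentiation and the inversion of a Laplace transform in one
variable. The proof uses neither the representation of the VRJP on finite graphs
nor any approximation of the process.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the theorem of Sabot and Zeng \cite[Theorem~1]{SZ}
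which describes the Vertex Reinforced Jump Process (VRJP) on an infinite graph in
terms of a random Schr\"odinger operator.

We begin with the process, whose study goes back to Davis and Volkov, see
\cite{DV}. Take a connected, locally finite graph $(V,E)$ with positive
conductances $W_{i,j}=W_{j,i}$ on its edges. The VRJP $(Y_s)$ starts from a
vertex $i_0$. When it sits at $i$ at time $s$, it moves to a neighbour $j$ at
rate $W_{i,j}L_j(s)$, where $L_j(s)$ is one plus the time spent at $j$ so far.
Sabot and Tarr\`es \cite{ST} considered the process in \emph{exchangeable time
scale},
\begin{equation}\label{timechange}
Z_t=Y_{D^{-1}(t)},\qquad D(s)=\sum_{i\in V}\big(L_i(s)^2-1\big).
\end{equation}
They showed that on a finite graph $Z$ is a mixture of Markov jump processes, the
mixing law being a marginal of the supersymmetric sigma model of \cite{DSZ}.
Sabot, Tarr\`es and Zeng \cite{STZ} expressed this law through the Green function
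of an operator $H_\beta=2\beta-W$ with a random potential $\beta$. On an infinite
graph, the theorem of \cite{SZ} constructs from $\beta$ a Green function $\hG$
and a solution $\psi\ge0$ of $H_\beta\psi=0$. It states that $Z$ is a mixture of
Markov jump processes with rates
\[
\frac12W_{i,j}\frac{G(i_0,j)}{G(i_0,i)},\qquad
G(i,j)=\hG(i,j)+\frac{\psi(i)\psi(j)}{2\gamma},
\]
where $\gamma$ is an independent Gamma variable, and that these processes are
recurrent exactly when $\psi=0$. It is the basis of the proof in \cite{SZ} that
the edge reinforced random walk on $\mathbb Z^2$ is recurrent.

The proof in \cite{SZ} transfers the representation from finite graphs. Its
inputs are the mixing law of \cite{ST} and the change of variables of \cite{STZ}.
It couples the potentials of a sequence of wired graphs, expands their Green
functions over paths, and computes the conditional laws of $\beta$ to obtain
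$\psi$ as the limit of a martingale. It then passes to the limit in the law of
the process, with the help of a uniform integrability estimate from \cite{DSZ}.
Some of these ingredients have other proofs: see Disertori, Merkl and Rolles
\cite{DMR} for the martingale property, Letac and Weso\l owski \cite{LW} for the
law of $\beta$ on a finite set, and \cite{CZ,ST2} for the representation on
finite graphs. As far as we know, the representation on infinite graphs has only
been obtained by this transfer.

Here is the idea of our proof. With $\theta_i=\sqrt{1+\lambda_i}$, we show that
\begin{equation}\label{flavour}
\E\Big(e^{-\sca{\lambda}{\beta}-\frac12\sca{\eta}{G\eta}}\Big)
=e^{-\sca{\eta}{\theta}}\;\E\big(e^{-\sca{\lambda}{\beta}}\big)
\end{equation}
for all finitely supported $\lambda,\eta\ge0$. On a finite graph, with
$G=H_\beta^{-1}$, this is an integral formula of Letac, which has an elementary
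proof by induction. Its extension to infinite graphs needs only bounded
convergence, and it explains the variable $\gamma$: the average of
$e^{-\sca{\eta}{\psi}^2/(4\gamma)}$ over $\gamma$ is $e^{-\sca{\eta}{\psi}}$. Our
main observation is that \eqref{flavour} determines, in a few lines, the averaged
density of a trajectory of the Markov process on the infinite graph itself. This
density is that of the VRJP. Thus the mixing law on finite graphs, the change of
variables, the coupling, the path expansions, the conditional laws and the
uniform integrability estimate all disappear from the proof.

Several steps are borrowed, although we prove everything we use beyond textbook
probability. Lemma~\ref{letac} is Letac's formula \cite[Theorem~2.2]{LW}, whose
case $\eta=0$ is in \cite{STZ}. The finite volume identity \eqref{finite} is
\cite[Theorem~2.1]{DMR}, where Sabot is credited with the remark that it follows
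from Letac's formula. Deducing the martingale property from it by uniqueness of
Laplace transforms is also an idea of \cite{DMR}. The density of the trajectories
of $Z$ is known, see \cite{Z}, and Collevecchio and Zeng \cite{CZ} prove the
representation on finite graphs by comparing it with an averaged density, which
they compute by a Ward identity. Our contribution is the route through
Theorem~\ref{master} to Proposition~\ref{ward}, which provides such an identity
directly in infinite volume.

\section{Statements of the results}

\subsection{Notations}\label{notations}
The graph $(V,E)$ is undirected, infinite, connected and locally finite, with no
loop and no multiple edge. We write $i\sim j$ for neighbours and set $W_{i,j}=0$
for all other pairs. In $\sum_{i\sim j}$ each edge is counted once. We write
$\sca fg=\sum_if(i)g(i)$, $\delta_i$ for the indicator function of $\{i\}$, and
$\cC$ for the set of finitely supported functions $V\to[0,\infty)$. For a
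symmetric matrix, $A>0$ means positive definite.

To a finitely supported $\lambda:V\to(-1,\infty)$ we associate
\begin{equation}\label{Phi}
\theta_i=\sqrt{1+\lambda_i},\qquad
\Phi(\lambda)=\exp\Big(-\sum_{i\sim j}W_{i,j}(\theta_i\theta_j-1)\Big)
\prod_{i\in V}\frac1{\theta_i}.
\end{equation}
For $\beta\in\R^V$, the operator $H=H_\beta$ acts on all functions on $V$ by
\[
(Hf)(i)=2\beta_if(i)-\sum_{j}W_{i,j}f(j).
\]
Its restriction to $U\times U$ is denoted by $H_U$, and $\cD\subset(0,\infty)^V$
is the set of those $\beta$ for which $H_U>0$ for every finite $U$.

The law of the process \eqref{timechange} is denoted by
$\PP^{\mathrm{VRJP}}_{i_0}$. We identify a jump process with the sequence of its
positions and holding times, so that no assumption about explosion is needed.
Recurrence and transience refer to the sequence of positions.

\subsection{Representation of the VRJP on infinite graphs}
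The law of the potential is defined by the following statement, from
\cite[Proposition~1]{SZ}.

\begin{proposition}\label{existence}
There is exactly one probability measure $\nu$ on $\cD$ such that
$\int e^{-\sca\lambda\beta}\nu(d\beta)=\Phi(\lambda)$ for all $\lambda\in\cC$.
\end{proposition}

We write $\E$ for the expectation with respect to
\[
\nu(d\beta,d\gamma)=\nu(d\beta)\otimes
\ind_{\gamma>0}\frac{e^{-\gamma}}{\sqrt{\pi\gamma}}\,d\gamma .
\]

\begin{definition}
Fix finite connected sets $V_n$ increasing to $V$, and let
$\cF_n=\sigma(\beta_i,\ i\in V_n)$. When $H_{V_n}>0$, let $\hG^{(n)}$ be the
matrix $(H_{V_n})^{-1}$, extended by zero to $V\times V$, and let $\psi^{(n)}$ be
the function equal to $1$ outside $V_n$ such that $H\psi^{(n)}=0$ on $V_n$.
Explicitly,
\begin{equation}\label{psin}
\psi^{(n)}=\hG^{(n)}b^{(n)}\ \text{ on }V_n,\qquad\text{where }\
b^{(n)}_i=\ind_{i\in V_n}\sum_{j\notin V_n}W_{i,j}.
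\end{equation}
\end{definition}

We can now state the theorem to be proved.

\begin{theorem}[Theorem 1 of \cite{SZ}]\label{main}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $i,j\in V$, the sequence $\hG^{(n)}(i,j)$ is non-decreasing. Its limit
$\hG(i,j)$ lies a.s.\ in $(0,\infty)$ and is the same for every choice of
$(V_n)$.

\item For $i\in V$, $\psi^{(n)}(i)$ is a positive $(\cF_n)$-martingale. It has an
a.s.\ limit $\psi(i)\in[0,\infty)$, which is a.s.\ the same for any two choices
of $(V_n)$. The quadratic variation of $\psi^{(n)}$ is $\hG^{(n)}$, in the sense
that
\[
\psi^{(n)}(i)\psi^{(n)}(j)-\hG^{(n)}(i,j)
\]
is an $(\cF_n)$-martingale for all $i,j\in V$. The martingale $\psi^{(n)}(i)$ is
bounded in $L^2$ if and only if $\E(\hG(i,i))<\infty$.

\item For $\gamma>0$, set $G(i,j)=\hG(i,j)+\frac1{2\gamma}\psi(i)\psi(j)$. Let
$P_x^{\beta,\gamma,i_0}$ be the law of the Markov jump process started at $x$
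whose rate from $i$ to $j$ is $\frac12W_{i,j}G(i_0,j)/G(i_0,i)$. Then, for every
$i_0\in V$,
\[
\PP^{\mathrm{VRJP}}_{i_0}(\,\cdot\,)
=\int P_{i_0}^{\beta,\gamma,i_0}(\,\cdot\,)\,\nu(d\beta,d\gamma).
\]

\item For $\nu$-almost every $\beta$, the following holds for all $\gamma>0$ and
$i_0\in V$. The process $P_{i_0}^{\beta,\gamma,i_0}$ is transient if and only if
$\psi>0$ everywhere, and recurrent if and only if $\psi=0$ everywhere.
\end{enumerate}
\end{theorem}

\noindent\textbf{N.B.} The process $\hG^{(n)}$ is adapted rather than
predictable. The meaning given to the quadratic variation in (ii) is that of
\cite[Section~5]{SZ}.

\subsection{The joint law of the potential and the kernel $G$}
Part (iii) will come from the next two results. The first is \eqref{flavour}.

\begin{theorem}\label{master}
For all $\lambda,\eta\in\cC$,
\begin{equation}\label{infinite}
\E\Big(e^{-\sca\lambda\beta-\frac12\sca{\eta}{G\eta}}\Big)
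=\Phi(\lambda)\,e^{-\sca\eta\theta}.
\end{equation}
\end{theorem}

\begin{proposition}\label{ward}
Fix $i_0\in V$, and let $\tb_i=\frac12\sum_jW_{i,j}G(i_0,j)/G(i_0,i)$ be the
total jump rate at $i$. For all $\lambda\in\cC$ and $j\in V$,
\[
\E\Big(e^{-\sca{\lambda}{\tb}}\,\frac{G(i_0,j)}{G(i_0,i_0)}\Big)
=\theta_j\,\Phi(\lambda).
\]
\end{proposition}

The case $j=i_0$ is the Laplace transform of $\tb$, which is stated in
\cite[Section~2.1]{Ge}.

\subsection{Organization of the paper}
Section~\ref{s-finite} contains Letac's formula, the construction of $\nu$ and
two elementary estimates. The martingale property is obtained in
Section~\ref{s-martingale}. In Section~\ref{s-limit} we prove
Theorems~\ref{main} and~\ref{master} and Proposition~\ref{ward}.

\section{The random potential $\beta$ on finite sets}\label{s-finite}

\subsection{Letac's formula}
We shall use several times the classical integral
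\begin{equation}\label{onedim}
\int_0^\infty e^{-\frac12(c^2x+a^2/x)}\frac{dx}{\sqrt{2\pi x}}
=\frac{e^{-ac}}{c},\qquad c>0,\ a\ge0 .
\end{equation}
With $x=y^2$, it says that $I=\int_0^\infty e^{-(cy-a/y)^2/2}\,c\,dy$ equals
$\sqrt{\pi/2}$. This is clear for $a=0$. For $a>0$, the substitution
$y\mapsto a/(cy)$ shows that $c\,dy$ may be replaced by $ay^{-2}dy$ in $I$.
Adding the two expressions and setting $z=cy-a/y$ gives
$2I=\int_\R e^{-z^2/2}dz$.

\begin{lemma}[Letac, see \cite{LW}]\label{letac}
Let $U$ be a finite set and $P$ a symmetric $U\times U$ matrix with non-negative
entries. For $\beta\in\R^U$ put $A=2\operatorname{diag}(\beta)-P$ and
\[
\mu^P(d\beta)=\ind_{A>0}\Big(\frac2\pi\Big)^{|U|/2}\frac{d\beta}{\sqrt{\det A}} .
\]
Then, for $\theta\in(0,\infty)^U$ and $\eta\in[0,\infty)^U$,
\[
\int e^{-\frac12\sca{\theta}{A\theta}-\frac12\sca{\eta}{A^{-1}\eta}}\mu^P(d\beta)
=e^{-\sca\eta\theta}\prod_{i\in U}\frac1{\theta_i}.
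\]
\end{lemma}

\begin{proof}
Let $Q(A,\theta,\eta)=\sca{A\theta-\eta}{A^{-1}(A\theta-\eta)}$. The claim is
that $\int e^{-Q/2}d\mu^P=\prod_i\theta_i^{-1}$. We argue by induction on $|U|$,
the empty set being trivial. Single out a point $k\in U$, and let
$\beta',\theta',\eta'$ be the restrictions to $U'=U\setminus\{k\}$. Write
\[
A=\begin{pmatrix}x&-w^{T}\\-w&B\end{pmatrix},\qquad
A'=B-\frac{ww^T}x=2\operatorname{diag}(\beta')-P',
\]
where $x=2\beta_k-P_{k,k}$, $w=(P_{i,k})_{i\in U'}$ and $P'=P_{U'}+ww^T/x$. By
Gaussian elimination, $A>0$ if and only if $x>0$ and $A'>0$. In that case
$\det A=x\det A'$ and, for $v=(v_k,v')$,
\[
\sca{v}{A^{-1}v}=\frac{v_k^2}{x}
+\Big\langle v'+\frac{v_k}xw,\ (A')^{-1}\Big(v'+\frac{v_k}xw\Big)\Big\rangle .
\]
Take $v=A\theta-\eta$. Then $v_k=x\theta_k-a$ with
$a=\eta_k+\sca w{\theta'}\ge0$, and
$v'+v_kw/x=A'\theta'-\eta'-\eta_kw/x$. Therefore
\begin{gather*}
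Q(A,\theta,\eta)=\frac{(x\theta_k-a)^2}{x}
+Q\Big(A',\theta',\eta'+\frac{\eta_k}xw\Big),\\
\mu^P(d\beta)=\ind_{x>0}\frac{dx}{\sqrt{2\pi x}}\;\mu^{P'}(d\beta').
\end{gather*}
For fixed $x>0$, the integral in $\beta'$ gives $\prod_{i\in U'}\theta_i^{-1}$ by
induction. The integral in $x$ then gives $\theta_k^{-1}$ by \eqref{onedim}.
\end{proof}

\subsection{Kolmogorov extension: proof of Proposition~\ref{existence}}
Let $\mu_n$ be the measure of Lemma~\ref{letac} for $U=V_n$ and
$P=(W_{i,j})_{i,j\in V_n}$, so that $A=H_{V_n}$. With $b=b^{(n)}$ as in
\eqref{psin}, and for $\eta\in\cC$, define
\begin{align*}
\nu_n(d\beta)&=\exp\Big(-\tfrac12\sca{1}{H_{V_n}1}
-\tfrac12\sca{b}{\hG^{(n)}b}+\sca b1\Big)\mu_n(d\beta),\\
M_n(\eta)&=\exp\Big(-\sca{\eta}{\psi^{(n)}}-\tfrac12\sca{\eta}{\hG^{(n)}\eta}\Big).
\end{align*}

\begin{lemma}[\cite{DMR}]\label{l-finite}
For $\lambda:V\to(-1,\infty)$ vanishing outside $V_n$, and $\eta\in\cC$,
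\begin{equation}\label{finite}
\int e^{-\sca\lambda\beta}M_n(\eta)\,\nu_n(d\beta)
=\Phi(\lambda)\,e^{-\sca\eta\theta}.
\end{equation}
\end{lemma}

\begin{proof}
A vertex $i\notin V_n$ contributes the factor $e^{-\eta_i}$ to both sides, so we
may assume that $\eta$ vanishes outside $V_n$. Let $S$ be the sum of
$W_{i,j}(\theta_i\theta_j-1)$ over the edges with both ends in $V_n$. We have
\begin{align*}
\sca\lambda\beta+\tfrac12\sca1{H_{V_n}1}&=\tfrac12\sca{\theta}{H_{V_n}\theta}+S,\\
\sca\eta{\psi^{(n)}}+\tfrac12\sca\eta{\hG^{(n)}\eta}+\tfrac12\sca b{\hG^{(n)}b}
&=\tfrac12\sca{\eta+b}{\hG^{(n)}(\eta+b)} .
\end{align*}
By Lemma~\ref{letac}, the integral equals
$e^{-S-\sca{b}{\theta-1}-\sca\eta\theta}\prod_i\theta_i^{-1}$. Since $\theta=1$
outside $V_n$, we have
$S+\sca b{\theta-1}=\sum_{i\sim j}W_{i,j}(\theta_i\theta_j-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{existence}]
By \eqref{finite} with $\eta=0$, $\nu_n$ is a probability measure on
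$(0,\infty)^{V_n}$ with Laplace transform $\Phi$. Since a Laplace transform
determines the measure, the $\nu_n$ are consistent, and they are the only
possible marginals of $\nu$. Kolmogorov's theorem gives existence and uniqueness.
The extension is carried by $\cD$ because $H_{V_n}>0$ a.s.\ for every $n$.
\end{proof}

\subsection{A priori estimates}
We need the usual minimum principle and local Harnack inequality. For a finite
set $U\subset V$, let
\[
K_U=\prod_{(k,l)\in U^2:\ k\sim l}\Big(1+\frac{2\beta_k}{W_{k,l}}\Big).
\]
All moments of $K_U$ are finite, since $\E(e^{\beta_k/2})<\infty$ by
\eqref{finite}.

\begin{lemma}\label{harnack}
Let $\beta\in\cD$ and let $U\subset V$ be finite. If $Hf\ge0$ on $U$ and $f\ge0$
outside $U$, then $f\ge0$ on $V$. If moreover $U$ is connected, then
$f(j)\le K_Uf(i)$ for all $i,j\in U$.
\end{lemma}

\begin{proof}
The negative part $f^-$ vanishes outside $U$, and $\sca{f^-}{Hf^+}\le0$ because
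$f^+$ and $f^-$ have disjoint supports. Thus
$\sca{f^-}{Hf^-}=\sca{f^-}{Hf^+}-\sca{f^-}{Hf}\le0$, and $f^-=0$ since $H_U>0$.
It follows that $W_{k,l}f(l)\le2\beta_kf(k)$ for $k\in U$ and $l\sim k$. Apply
this along a self-avoiding path from $i$ to $j$ in $U$.
\end{proof}

Let $\Gamma$ be a symmetric kernel on $V$ with non-negative entries, such that
$H\Gamma(\cdot,j)\ge0$ on a finite connected set $U$ for every $j$. Applying the
lemma in each variable gives
\begin{equation}\label{kernel}
\Gamma(i,j)\le K_U^2\,\Gamma(k,l)\qquad\text{for all }i,j,k,l\in U.
\end{equation}
Now $H\hG^{(n)}(\cdot,j)=\delta_j$ on $V_n$. By the lemma, $\hG^{(n)}$ has
non-negative entries, so it satisfies \eqref{kernel} for every connected
$U\subset V_n$. Its diagonal entries are positive on $V_n$, hence
$\hG^{(n)}(i,j)>0$ for all $i,j\in V_n$. As the graph is infinite and connected,
$b^{(n)}\neq0$, and \eqref{psin} shows that $\psi^{(n)}>0$.

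\begin{lemma}\label{moments}
For each fixed $n$, all moments of $\hG^{(n)}(i,j)$ and $\psi^{(n)}(i)$ are
finite.
\end{lemma}

\begin{proof}
Let $b=b^{(n)}$ and $q=\sca b{\hG^{(n)}b}$. The definition of $\nu_n$ and
Lemma~\ref{letac} with $\theta=1$, $\eta=0$ give $\E(e^{q/2})=e^{\sca b1}$.
Choose $k$ with $b_k>0$. By \eqref{kernel},
\[
0\le\hG^{(n)}(i,j)\le K_{V_n}^2\hG^{(n)}(k,k)\le K_{V_n}^2\,q/b_k^2 .
\]
This proves the claim for $\hG^{(n)}$, and \eqref{psin} gives it for
$\psi^{(n)}$.
\end{proof}

\section{The martingale property}\label{s-martingale}

Let $\cC_n$ be the set of $\lambda\in\cC$ that vanish outside $V_n$. For an
integrable function $X$ of $\beta$,
\begin{equation}\label{unique}
\E\big(e^{-\sca\lambda\beta}X\big)=0\ \text{ for all }\lambda\in\cC_n
\quad\Longrightarrow\quad\E(X\mid\cF_n)=0 .
\end{equation}
Indeed, the images of the measures $X^+d\nu$ and $X^-d\nu$ under
$\beta\mapsto(\beta_i)_{i\in V_n}$ then have the same Laplace transform.

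Take $\eta=s\delta_i+t\delta_j$ in \eqref{finite}, with $s,t\in[0,1]$. Since
$0\le M_n(\eta)\le1$, the first and second derivatives of $M_n(\eta)$ in $(s,t)$
are bounded by a polynomial in the entries of $\psi^{(n)}$ and $\hG^{(n)}$, which
is integrable by Lemma~\ref{moments}. We may therefore apply $\partial_s$ and
$\partial_s\partial_t$ at $s=t=0$ under the integral. For $\lambda\in\cC_n$ this
gives
\begin{align}
\E\Big(e^{-\sca\lambda\beta}\,\psi^{(n)}(i)\Big)
&=\theta_i\,\Phi(\lambda),\label{first}\\
\E\Big(e^{-\sca\lambda\beta}\big(\psi^{(n)}(i)\psi^{(n)}(j)-\hG^{(n)}(i,j)\big)\Big)
&=\theta_i\theta_j\,\Phi(\lambda).\label{second}
\end{align}
The right-hand sides do not depend on $n$, and $\cC_n\subset\cC_{n+1}$. Applying
\eqref{unique} to the increments between $n$ and $n+1$, we conclude that
$\psi^{(n)}(i)$ and $\psi^{(n)}(i)\psi^{(n)}(j)-\hG^{(n)}(i,j)$ are
$(\cF_n)$-martingales.

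\section{The infinite graph: proof of Theorems~\ref{main} and~\ref{master} and of
Proposition~\ref{ward}}\label{s-limit}

\subsection{Proof of Theorem~\ref{main} (i) and (ii)}
\begin{proof}[Proof of (i)]
The function $f=\hG^{(n+1)}(\cdot,j)-\hG^{(n)}(\cdot,j)$ satisfies $Hf=0$ on
$V_n$ and $f\ge0$ outside $V_n$. So $f\ge0$ by Lemma~\ref{harnack}. The same
argument applies to any two nested finite sets. Hence $\hG(i,j)$ is the supremum
of $(H_U)^{-1}(i,j)$ over all finite $U\ni i,j$, and does not depend on $(V_n)$.
It is positive because $\hG^{(n)}(i,j)>0$ for large $n$.

By \eqref{finite} with $\lambda=0$ and $\eta=s\delta_i$, $s>0$, we have
$e^{-s}\le\E\big(e^{-s^2\hG^{(n)}(i,i)/2}\big)$. Letting $n\to\infty$ gives
$e^{-s}\le\nu(\hG(i,i)<\infty)$. As $s$ is arbitrary, $\hG(i,i)$ is a.s.\ finite.
Finally, if $i,j\in V_m$, then $\hG(i,j)\le K_{V_m}^2\hG(i,i)$ by \eqref{kernel}
applied to $\hG^{(n)}$, $n\ge m$.
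\end{proof}

\begin{proof}[Proof of (ii)]
Both martingale properties were proved in Section~\ref{s-martingale}, and a
positive martingale has a finite a.s.\ limit. By \eqref{second} with $\lambda=0$,
$\E(\psi^{(n)}(i)^2)=1+\E(\hG^{(n)}(i,i))$, so the $L^2$ criterion follows by
monotone convergence.

Let $M(\eta)=\exp\big(-\sca\eta\psi-\frac12\sca\eta{\hG\eta}\big)$. Bounded
convergence in \eqref{finite} yields
\begin{equation}\label{limit}
\E\big(e^{-\sca\lambda\beta}M(\eta)\big)=\Phi(\lambda)\,e^{-\sca\eta\theta},
\qquad\lambda,\eta\in\cC .
\end{equation}
If $\psi'$ and $M'$ come from another exhausting sequence, then $M'$ also
satisfies \eqref{limit}. By \eqref{unique},
$\E(M(\delta_i)-M'(\delta_i)\mid\cF_n)=0$ for all $n$, so
$M(\delta_i)=M'(\delta_i)$ a.s. In view of (i), this means that
$\psi(i)=\psi'(i)$ a.s.
\end{proof}

The graph being locally finite, the equations satisfied by $\psi^{(n)}$ and
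$\hG^{(n)}$ pass to the limit. For almost every $\beta$, all $\gamma>0$ and all
$j\in V$,
\begin{equation}\label{equations}
H\psi=0,\qquad H\hG(\cdot,j)=HG(\cdot,j)=\delta_j .
\end{equation}
In particular, $G$ satisfies \eqref{kernel} for every finite connected $U$.

\subsection{Proof of Theorem~\ref{master} and Proposition~\ref{ward}}
\begin{proof}[Proof of Theorem~\ref{master}]
The variable $x=2\gamma$ has density $e^{-x/2}/\sqrt{2\pi x}$, and
$\sca\eta{G\eta}=\sca\eta{\hG\eta}+\sca\eta\psi^2/x$. By \eqref{onedim} with
$c=1$ and $a=\sca\eta\psi$, the average of $e^{-\frac12\sca\eta{G\eta}}$ over
$\gamma$ is $M(\eta)$. So \eqref{infinite} is \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ward}]
Write $g=G(i_0,i_0)$. By \eqref{equations},
\begin{equation}\label{tildebeta}
\tb=\beta-\frac{1}{2g}\,\delta_{i_0}.
\end{equation}
Fix $s>0$ and a finite connected set $U$ containing $i_0$ and $j$. Take
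$\eta=s\delta_{i_0}+t\delta_j$ with $0\le t\le s$. By \eqref{kernel},
\[
\Big|\partial_t\,e^{-\frac12\sca\eta{G\eta}}\Big|
\le\big(sG(i_0,j)+tG(j,j)\big)e^{-s^2g/2}
\le2sK_U^2\,g\,e^{-s^2g/2}\le\frac{2K_U^2}s ,
\]
which is integrable. We may thus differentiate \eqref{infinite} at $t=0$. After
division by $-s$ we get
\[
\E\Big(e^{-\sca\lambda\beta}\,G(i_0,j)\,e^{-s^2g/2}\Big)
=\theta_j\Phi(\lambda)\,\frac{e^{-s\theta_{i_0}}}{s}.
\]
By \eqref{onedim} with $c=s$ and $a=\theta_{i_0}$, this is the identity
\begin{equation}\label{inversion}
\E\Big(e^{-\sca\lambda\beta}\,G(i_0,j)\,\varphi(g)\Big)
=\theta_j\Phi(\lambda)\int_0^\infty\varphi(x)\,
e^{-\frac{1+\lambda_{i_0}}{2x}}\frac{dx}{\sqrt{2\pi x}}
\end{equation}
for the functions $\varphi(x)=e^{-s^2x/2}$, $s>0$. Each side of \eqref{inversion}
is the integral of $\varphi$ against a positive measure on $(0,\infty)$. These
two measures have the same finite Laplace transform on $(0,\infty)$, so they are
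equal, and \eqref{inversion} holds for every measurable $\varphi\ge0$.

Choose $\varphi(x)=x^{-1}e^{\lambda_{i_0}/(2x)}$. By \eqref{tildebeta}, the
left-hand side becomes the expectation in the statement. The integral on the
right becomes
\[
\int_0^\infty e^{-\frac1{2x}}\frac{dx}{\sqrt{2\pi x^3}}
=\int_0^\infty e^{-y/2}\frac{dy}{\sqrt{2\pi y}}=1 .\qedhere
\]
\end{proof}

\subsection{The VRJP as a mixture: proof of Theorem~\ref{main} (iii)}
Fix a nearest-neighbour path $i_0,i_1,\dots,i_m$ and times
$t_0,\dots,t_{m-1}>0$, and set
\[
\lambda=\sum_{k=0}^{m-1}t_k\delta_{i_k}\in\cC,\qquad
\Pi=\prod_{k=0}^{m-1}\tfrac12W_{i_k,i_{k+1}} .
\]
For both processes we compute the density, with respect to
$dt_0\cdots dt_{m-1}$, of the event that the first $m$ jumps follow this path
with these holding times. These densities determine the law.

Under $P^{\beta,\gamma,i_0}_{i_0}$ the density is
\[
\prod_{k=0}^{m-1}e^{-t_k\tb_{i_k}}\,\frac12W_{i_k,i_{k+1}}
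\frac{G(i_0,i_{k+1})}{G(i_0,i_k)}
=\Pi\,e^{-\sca\lambda\tb}\,\frac{G(i_0,i_m)}{G(i_0,i_0)} .
\]
By Proposition~\ref{ward}, the density under the mixture is
$\Pi\,F_{i_m}(\lambda)$, where
\[
F_i(\ell)=\sqrt{1+\ell_i}\;\Phi(\ell),\qquad\ell\in\cC .
\]

We turn to the VRJP. While $Y$ is at $i$ we have $dD=d(L_i^2)=2L_i\,ds$. Hence
the time spent by $Z$ at $i$ before time $D(s)$ is $\ell_i=L_i(s)^2-1$, and $Z$
jumps from $i$ to $j$ at rate
\[
\frac{W_{i,j}L_j}{2L_i}=\frac12W_{i,j}\sqrt{\frac{1+\ell_j}{1+\ell_i}}
=\frac12W_{i,j}\frac{F_j(\ell)}{F_i(\ell)} .
\]
By \eqref{Phi}, the sum of these rates over $j$ is
$-\partial_{\ell_i}\log F_i(\ell)$. So if $Z$ arrives at $i$ with local times
$\ell$, it stays there longer than $t$ with probability
$F_i(\ell+t\delta_i)/F_i(\ell)$. The conditional density for staying a time $t$
and then jumping to $j$ is therefore
\[
\frac12W_{i,j}\,\frac{F_j(\ell+t\delta_i)}{F_i(\ell)} .
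\]
The product of these factors along the path telescopes. Since $F_{i_0}(0)=1$, it
equals $\Pi\,F_{i_m}(\lambda)$, which is the density found for the mixture.\qed

\begin{remark}
On a finite graph, Lemma~\ref{l-finite} with $V_n=V$ and $b=0$ is
\eqref{infinite} for $G=H_\beta^{-1}$. The proofs of Proposition~\ref{ward} and
of (iii) then apply unchanged. So the representation on finite graphs in terms of
$H_\beta^{-1}$, due to \cite{ST,STZ}, is a by-product of the argument.
\end{remark}

\subsection{Recurrence and transience: proof of Theorem~\ref{main} (iv)}
Fix $\beta\in\cD$ such that all the limits $\hG(i,j)$ and $\psi(i)$ exist and are
finite, and let $\gamma>0$ and $i_0\in V$ be arbitrary. By \eqref{equations} and
Lemma~\ref{harnack}, $\psi$ is either positive everywhere or zero everywhere. It
is thus enough to show that recurrence is equivalent to $\psi=0$. As in
\cite{SZ}, we do so by computing the probability of hitting $i_0$.

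The jump chain is irreducible. By \eqref{tildebeta}, its transition probability
from $i\ne i_0$ to $j$ is $W_{i,j}G(i_0,j)/(2\beta_iG(i_0,i))$. For $n$ such that
$i_0\in V_n$, the function $h_n=\hG^{(n)}(i_0,\cdot)/G(i_0,\cdot)$ is therefore
harmonic for the chain on $V_n\setminus\{i_0\}$, and it vanishes outside $V_n$.
The chain a.s.\ leaves the finite set $V_n\setminus\{i_0\}$, so by optional
stopping
\[
h_n(i)=h_n(i_0)\,P_i^{\beta,\gamma,i_0}
(\text{the chain visits $i_0$ before leaving $V_n$}).
\]
Letting $n\to\infty$, with $h=\hG(i_0,\cdot)/G(i_0,\cdot)>0$, we get
\[
P_i^{\beta,\gamma,i_0}(\text{the chain visits }i_0)=\frac{h(i)}{h(i_0)} .
\]
The chain is recurrent if and only if this probability is $1$ for all $i$, that
is, if and only if $\hG(i_0,\cdot)=c\,G(i_0,\cdot)$ for some constant $c$.
Applying $H$ and using \eqref{equations}, we see that $c$ can only be $1$. Hence
recurrence is equivalent to $\psi(i_0)\psi(\cdot)=0$, that is, to $\psi=0$.\qed

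\end{document}
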